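\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\As}{\mathcal{A}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Rk}{\mathbb{PR}_{k}}
\newcommand{\tp}{\mathbf{tp}}
\newcommand{\cLogic}{\#{\curlywedge}\mathscr{L}^{k}}
\newcommand{\pLogic}{\exists^{+}{\curlywedge}\mathscr{L}^{k}}

\title{The Lov\'asz-Type Theorem for Pathwidth by Counting Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montacute and Shah characterised the pairs of finite structures that receive equally many homomorphisms from every structure of pathwidth less than $k$. They did so in three ways: by a counting logic with restricted conjunction, by the all-in-one bijective $k$-pebble game, and by coKleisli isomorphism for the pebble-relation comonad. We give a short, self-contained proof of all these equivalences. The type of a play is the set of atomic facts that the pebbles see during it. Duplicator wins when each type occurs equally often in the two structures, and homomorphism counts are obtained by summing these frequencies over supersets. The proof applies to every relational vocabulary and needs neither a categorical Lov\'asz theorem nor an algebra of labelled graphs. We also show that disjunction under the counting quantifier has to be restricted for the theorem to hold.
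\end{abstract}

\section{Introduction}

Two finite structures can be compared through the sentences they satisfy or through the homomorphisms they receive. Lov\'asz \cite{Lov67} showed that the numbers $\hom(\Cs,\As)$, for all finite $\Cs$, determine $\As$ up to isomorphism. Dvo\v{r}\'ak \cite{Dvo10} showed that test graphs of treewidth $<k$ detect exactly what $k$-variable counting logic detects. Dawar, Jakl and Reggio \cite{DJR21} derived both results from one categorical theorem, using for the second the pebbling comonad of Abramsky, Dawar and Wang \cite{ADW17}.

Building on work of Dalmau \cite{Dal05}, Montacute and Shah \cite{MS24} found the counterpart for pathwidth. Their main result \cite[Theorems 5.9 and 5.10, Corollaries 5.11 and 5.13]{MS24} identifies four relations between finite structures: a win for Duplicator in the all-in-one bijective $k$-pebble game, coKleisli isomorphism for the pebble-relation comonad $\Rk$, equivalence in a counting logic $\cLogic$, and equality of homomorphism counts from structures of pathwidth $<k$. To reach homomorphism counts, they convert path decompositions into pebbling section families, then into linear forest covers, and then into coalgebras. They apply the theorem of \cite{DJR21} to finite truncations of $\Rk$, adapt its equality elimination lemma, and pass to a colimit.

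Schindling \cite{Sch25} later gave a combinatorial proof, which also covers restricted requantification. It adapts the inductive translations between formulas and linear combinations of labelled graphs from \cite{Dvo10,FSS24} to decompositions called construction caterpillars. Grohe, Rattan and Seppelt \cite{GRS22} characterised the same relation on graphs by linear equations. \v{C}ern\'y \cite{Cer26} characterised it by the numbers of coloured simplicial walks, which are close relatives of the numbers used below. He works with labelled quantum graphs and relies on \cite{MS24} for the connection with logic.

In this paper we derive the theorem from a single identity. Fix the order $p$ in which the pebbles are moved, and call the set of atomic facts seen during a play its \emph{type}. Any set $T$ of such facts presents a structure $\Cs_T$, and
\[
\hom(\Cs_T,\As)=\sum_{S\supseteq T}\#\{\text{plays on $\As$ along $p$ of type $S$}\}.
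\]
The structures $\Cs_T$ are exactly those of pathwidth $<k$, and the numbers on the right decide the game. The system is triangular, so the two families of numbers determine one another. No intermediate decompositions, coalgebras or labelled graphs enter the argument. Equality needs only the observation that overlapping intervals have an interval as their union.

The ingredients are classical. The structures $\Cs_T$ are the canonical structures of Chandra and Merlin \cite{CM77}, triangular counting goes back to \cite{Lov67}, and the description of bounded pathwidth by formulas with restricted conjunction is due to Dalmau \cite{Dal05}. Splitting $\Rk$ according to $p$, and describing a play by a formula, are ideas from \cite{MS24}. Our contribution is the direct passage between plays and homomorphism counts. Everything needed for the main theorem is proved here.

One point in the statement needs correction. The grammar printed in \cite{MS24} allows arbitrary disjunctions under the counting quantifier, while the proof there treats disjunctions of \emph{primitive} sentences, which are claimed to be a normal form. Example~\ref{exa:disjunction} shows that the theorem is false for the unrestricted grammar. We prove it for the normal form, and also for a larger fragment.

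\paragraph{Outline}
Section~\ref{sec:prelim} recalls the definitions. Section~\ref{sec:types} expresses the game, the comonad and the logic in terms of types, and Section~\ref{sec:paths} does the same for pathwidth. Section~\ref{sec:power} proves the main theorem, and then recovers the coalgebraic characterisation of pathwidth and the morphism power theorem from the same lemmas. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

We fix an integer $k\geq1$ and a relational vocabulary $\sigma$, which may be infinite. We write $[n]=\{1,\dots,n\}$.

\subsection{Finite model theory}
Structures $\As,\Bs,\Cs$ have universes $A,B,C$, and are \emph{finite} if their universes are. We write $\hom(\Cs,\As)$ for the number of homomorphisms from $\Cs$ to $\As$, and $\Cs\to\As$ if there is one. The empty structure has exactly one homomorphism to every structure, so we may assume that test structures $\Cs$ are non-empty.

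A \emph{path decomposition} \cite{RS83} of a finite structure $\Cs$ is a sequence of \emph{bags} $X_1,\dots,X_m\subseteq C$ such that
\begin{itemize}
\item every tuple in a relation of $\Cs$ has all its entries in one bag;
\item for every $c\in C$, the set $\{t\mid c\in X_t\}$ is a non-empty interval.
\end{itemize}
The structure has \emph{pathwidth $<k$} if it has such a decomposition with bags of size at most $k$. This agrees with the definition through the Gaifman graph, since finitely many pairwise intersecting intervals have a common point.

\subsection{Spoiler-Duplicator games}
A \emph{word} is a sequence of pebbles $p\in[k]^n$ with $n\geq1$. A \emph{play} on $\As$ is a pair $(p,a)$ with $a\in A^n$, in which pebble $p_i$ is placed on $a_i$ at time $i$. The \emph{window} of $p$ at time $i\in[n]$ is the set of moves whose pebbles are still in place:
\[
W_i=\{j\in[i]\mid p_l\neq p_j\text{ whenever }j<l\leq i\}.
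\]
It contains the latest move of each pebble used so far, so $|W_i|\leq k$. The \emph{lifetime} $L_j=\{i\mid j\in W_i\}$ of a move $j$ is an interval with least element $j$.

In the \emph{all-in-one bijective $k$-pebble game} on $\As$ and $\Bs$, Spoiler announces a word $p\in[k]^n$, Duplicator gives a bijection $h_p\colon A^n\to B^n$, and Spoiler picks $a\in A^n$. With $b=h_p(a)$, Duplicator wins if each relation
\[
\gamma_i=\{(a_j,b_j)\mid j\in W_i\},\qquad i\in[n],
\]
is a partial isomorphism. In the one-sided \emph{all-in-one $k$-pebble game}, Spoiler announces a play $(p,a)$ and Duplicator replies with some $b\in B^n$. She wins if each $\gamma_i$ is a partial homomorphism.

\subsection{The pebble-relation comonad}
The elements of $\Rk\As$ are the triples $(p,a,i)$, where $(p,a)$ is a play of some length $n$ and $i\in[n]$. A relation $R$ holds only of elements from a single play. It holds of $(p,a,j_1),\dots,(p,a,j_r)$ iff
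\[
j_1,\dots,j_r\in W_{\max\{j_1,\dots,j_r\}}
\quad\text{and}\quad
(a_{j_1},\dots,a_{j_r})\in R^{\As}.
\]
A function $f$ from $\Rk\As$ to $B$ is the same thing as a family of functions
\[
f_p\colon A^n\to B^n,\qquad f_p(a)=(f(p,a,1),\dots,f(p,a,n)),
\]
one for each word. The counit is $\varepsilon(p,a,i)=a_i$, and the coextension of $f$ is $f^*(p,a,i)=(p,f_p(a),i)$. A \emph{coKleisli morphism} from $\As$ to $\Bs$ is a homomorphism $\Rk\As\to\Bs$. These compose by the rule $g\circ f^*$, with the counits as identities.

To account for equality, let $J\As$ be the expansion of $\As$ by a new binary symbol $I$, interpreted as the identity relation. The definitions above apply to this larger vocabulary as well.

\subsection{Logical fragments}
A conjunction is \emph{restricted} if at most one of its conjuncts has both quantifiers and free variables. Conjunctions and disjunctions may be infinite. The logic $\pLogic$ is generated from atomic formulas in $x_1,\dots,x_k$ by disjunction, restricted conjunction and existential quantification.

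The counting logic has additional \emph{pointer variables} $z_1,z_2,\dots$. \emph{Guarded formulas} are generated from atomic and negated atomic formulas in $x_1,\dots,x_k$, including equalities, by disjunction, restricted conjunction and quantification of the form
\[
\exists x_q\,(x_q=z_i\wedge\psi),\qquad\text{where $z_i$ does not occur in $\psi$}.
\]
If $\psi$ is guarded and its free variables are among $z_1,\dots,z_n$, then the \emph{counting sentence} $\exists^{m}(z_1,\dots,z_n)\,\psi$, for $m\in\mathbb N$, says that exactly $m$ tuples satisfy $\psi$.

A guarded formula, or a counting sentence built from it, is \emph{primitive} if it has no disjunctions. We call it \emph{aligned} if any two of its guarded quantifiers at the same nesting depth bind the same variable and use the same pointer. A guarded formula with a quantifier always has a free pointer, so a restricted conjunction of guarded formulas has at most one quantified conjunct. Hence the quantifiers of a primitive formula form a single nested chain, and primitive formulas are aligned.

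We take $\cLogic$ to consist of all disjunctions of aligned counting sentences. It contains the disjunctions of primitive sentences, which are the normal forms of \cite[Proposition 5.8]{MS24}. Theorem~\ref{thm:main} will show that the two fragments define the same equivalence. The next example explains why some restriction is necessary.

\begin{exa}[unrestricted disjunction]\label{exa:disjunction}
Let $k=2$, let $\As$ be the undirected $6$-cycle, and let $\Bs$ be two disjoint triangles. A connected structure of pathwidth $<2$ with $v$ elements and no loops has a tree as its Gaifman graph, so it has $6\cdot2^{v-1}$ homomorphisms to each of them. A structure with a loop has none. Thus all counts from pathwidth $<2$ agree. Now put
\[
\nu(z,z')=\exists x_1\bigl(x_1=z\wedge\exists x_2(x_2=z'\wedge\neg E(x_1,x_2))\bigr).
\]
As $216=6^3$, the sentence
\[
\exists^{216}(z_1,z_2,z_3)\,\bigl(\nu(z_1,z_2)\vee\nu(z_2,z_3)\vee\nu(z_3,z_1)\bigr)
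\]
says of a graph on six vertices that it has no triangle. It is true in $\As$ and false in $\Bs$. The step that fails in \cite[Proposition 5.8]{MS24} is the distribution of $\exists^m$ over disjunction.
\end{exa}

\section{Types of Plays}\label{sec:types}

In this section we check that the games, the comonad and the logic all see the same information about a play.

\begin{defi}[type]
Let $p\in[k]^n$. A \emph{$p$-atom} is a formula $R(z_{j_1},\dots,z_{j_r})$ with $R\in\sigma$, or $z_{j_1}=z_{j_2}$, whose indices all lie in one window of $p$. For $a\in A^n$, the \emph{type} $\tp_p(a)$ is the set of $p$-atoms that hold in $\As$ under the assignment $z_j\mapsto a_j$.
\end{defi}

The winning conditions can be read off from this definition. All the $\gamma_i$ are partial homomorphisms iff $\tp_p(a)\subseteq\tp_p(b)$, and all are partial isomorphisms iff $\tp_p(a)=\tp_p(b)$. So a winning strategy in the bijective game is a choice of a type-preserving bijection $A^n\to B^n$ for each word.

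\begin{lem}\label{lem:kleisli}
For all $\sigma$-structures $\As$ and $\Bs$:
\begin{enumerate}
\item A function $f\colon\Rk J\As\to J\Bs$ is a homomorphism iff $\tp_p(a)\subseteq\tp_p(f_p(a))$ for every play $(p,a)$.
\item It is a coKleisli isomorphism iff every $f_p$ is a type-preserving bijection.
\end{enumerate}
\end{lem}
\begin{proof}
Each $L_j$ is an interval starting at $j$. A set of moves therefore lies in some window iff it lies in the window of its largest member. So $R$ holds of $(p,a,j_1),\dots,(p,a,j_r)$ in $\Rk J\As$ iff $R(z_{j_1},\dots,z_{j_r})\in\tp_p(a)$, where $I$ is read as equality. This gives (1).

We have $\varepsilon_p=\mathsf{id}$ and $(g\circ f^*)_p=g_p\circ f_p$. Hence $f$ is a coKleisli isomorphism iff every $f_p$ is a bijection and both $f_p$ and $f_p^{-1}$ satisfy the inclusion in (1). This gives (2).
\end{proof}

\begin{lem}\label{lem:formulas}
Guarded formulas and $p$-atoms are related as follows:
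\begin{enumerate}
\item Every aligned formula with free variables among $z_1,\dots,z_n$ is equivalent, after permuting these variables, to a possibly infinite Boolean combination of $p$-atoms for a single word $p\in[k]^n$.
\item For every set $T$ of $p$-atoms without equalities, $\bigwedge T$ is equivalent to a primitive formula $\psi_T$ with no negations and no equalities other than guards.
\end{enumerate}
\end{lem}
\begin{proof}
A guarded quantifier is a substitution: $\exists x(x=z\wedge\chi)$ is equivalent to $\chi[z/x]$. Suppose that, for each $i$, every quantifier at depth $i$ binds $x_{p_i}$ with pointer $z_i$. Each variable is bound by the innermost quantifier on it, so eliminating all quantifiers has the following effect:
\begin{equation}\label{eq:subst}
\text{in an atom under exactly $i$ quantifiers, $x_{p_j}$ becomes $z_j$ for each $j\in W_i$.}
\end{equation}

(1) Nested quantifiers use different pointers, so different depths of an aligned formula use different pointers. Permute them so that depth $i$ uses $z_i$. Let $x_{p_i}$ be the variable bound at depth $i$, and pad $p$ arbitrarily to length $n$. No $x_q$ is free, so \eqref{eq:subst} turns every atom into a $p$-atom.

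(2) Let $D_i$ be the set of atoms of $T$ with all indices in $W_i$, with each $z_j$ rewritten as $x_{p_j}$. For $i=n,\dots,1$ put
\[
\psi_i=\exists x_{p_i}\Bigl(x_{p_i}=z_i\wedge\bigwedge D_i\wedge\psi_{i+1}\Bigr),
\]
omitting the conjunct $\psi_{n+1}$. By \eqref{eq:subst}, the formula $\psi_T=\psi_1$ is equivalent to $\bigwedge T$.
\end{proof}

\section{Types and Path Decompositions}\label{sec:paths}

We now read a set of $p$-atoms as a presentation of a structure.

\begin{defi}[canonical structure]
Let $p\in[k]^n$ and let $T$ be a set of $p$-atoms. Let $\sim$ be the equivalence relation on $[n]$ generated by the equalities in $T$. The structure $\Cs_T$ has universe $[n]/{\sim}$. Its relation $R$ consists of the tuples $(j_1/{\sim},\dots,j_r/{\sim})$ such that $R(z_{j_1},\dots,z_{j_r})\in T$.
\end{defi}

A tuple $a\colon[n]\to A$ factors through $[n]/{\sim}$ iff it satisfies the equalities in $T$. The resulting map is a homomorphism iff $a$ satisfies the other atoms of $T$. Thus, for every $\As$, there is a bijection
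\begin{equation}\label{eq:canonical}
\{\text{homomorphisms }\Cs_T\to\As\}\;\cong\;\{a\in A^n\mid\tp_p(a)\supseteq T\}.
\end{equation}

The next lemma combines two standard arguments: contracting edges does not increase pathwidth, and intervals can be coloured greedily from left to right.

\begin{lem}\label{lem:pathwidth}
The canonical structures are exactly the structures of pathwidth $<k$:
\begin{enumerate}
\item Every $\Cs_T$ has pathwidth $<k$.
\item Every structure $\Cs$ of pathwidth $<k$ with $n$ elements is isomorphic to $\Cs_T$, for some $p\in[k]^n$ and some set $T$ of $p$-atoms without equalities.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take as bags the images of $W_1,\dots,W_n$ in $[n]/{\sim}$. They have size at most $k$, and every related tuple lies in one of them. A class $K$ belongs to the bags indexed by $\bigcup_{j\in K}L_j$. If $z_j=z_l$ is in $T$, then $j$ and $l$ share a window, so the intervals $L_j$ and $L_l$ meet. Since such equalities connect $K$, the union is an interval.

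(2) Let $X_1,\dots,X_m$ be a path decomposition with bags of size at most $k$. Let $s(c)$ be the index of the first bag containing $c$, and identify $C$ with $[n]$ so that $s(1)\leq\dots\leq s(n)$. For $l=1,\dots,n$ in turn, choose $p_l\in[k]$ different from $p_j$ for all $j<l$ with $j\in X_{s(l)}$. This is possible because $X_{s(l)}$ has at most $k-1$ elements other than $l$.

Consider a tuple in a relation of $\Cs$. Let $X_t$ be a bag containing it, let $i$ be its largest entry, and let $j$ be any entry. If $j<l\leq i$, then $s(j)\leq s(l)\leq s(i)\leq t$, so $j\in X_{s(l)}$ and therefore $p_l\neq p_j$. This shows that $j\in W_i$. Hence
\[
T=\{R(z_{j_1},\dots,z_{j_r})\mid R\in\sigma,\ (j_1,\dots,j_r)\in R^{\Cs}\}
\]
is a set of $p$-atoms, and $\Cs\cong\Cs_T$.
\end{proof}

\section{Isomorphism and Morphism Power Theorems}\label{sec:power}

\subsection{Isomorphism power and Lov\'asz-type theorem}
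We can now prove the main theorem.

\begin{thm}\label{thm:main}
For finite $\sigma$-structures $\As$ and $\Bs$, the following are equivalent:
\begin{enumerate}
\item Duplicator wins the all-in-one bijective $k$-pebble game on $\As$ and $\Bs$.
\item $J\As$ and $J\Bs$ are isomorphic in the coKleisli category of $\Rk$.
\item $\As$ and $\Bs$ satisfy the same sentences of $\cLogic$.
\item $\As$ and $\Bs$ satisfy the same primitive counting sentences with no negations and no equalities other than guards.
\item $\hom(\Cs,\As)=\hom(\Cs,\Bs)$ for every finite $\sigma$-structure $\Cs$ of pathwidth $<k$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Leftrightarrow(2)$ By Lemma~\ref{lem:kleisli}(2), both statements say that every word admits a type-preserving bijection.

$(1)\Rightarrow(3)$ Let $\exists^m(z_1,\dots,z_n)\,\psi$ be aligned. Permuting the pointers does not change the number of satisfying tuples. By Lemma~\ref{lem:formulas}(1), we may therefore assume that the truth of $\psi$ at a tuple, in either structure, depends only on its type along one word $p$. Duplicator's bijection $h_p$ then matches the tuples satisfying $\psi$ in $\As$ with those satisfying it in $\Bs$. So the structures agree on aligned counting sentences, and hence on their disjunctions.

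$(3)\Rightarrow(4)$ Primitive sentences are aligned.

$(4)\Rightarrow(5)$ By Lemma~\ref{lem:pathwidth}(2), we have $\Cs\cong\Cs_T$ for some $T$ without equalities. By Lemma~\ref{lem:formulas}(2) and \eqref{eq:canonical}, the sentence $\exists^m(z_1,\dots,z_n)\,\psi_T$ says that there are exactly $m$ homomorphisms from $\Cs$. Take $m=\hom(\Cs,\As)$.

$(5)\Rightarrow(1)$ Fix $p\in[k]^n$. For each set $S$ of $p$-atoms, let
\[
d(S)=|\{a\in A^n\mid\tp_p(a)=S\}|-|\{b\in B^n\mid\tp_p(b)=S\}|.
\]
As $A^n$ and $B^n$ are finite, only finitely many $d(S)$ are non-zero. Suppose that some are, and choose $T$ maximal under inclusion with $d(T)\neq0$. By \eqref{eq:canonical},
\[
\hom(\Cs_T,\As)-\hom(\Cs_T,\Bs)=\sum_{S\supseteq T}d(S)=d(T)\neq0.
\]
This contradicts (5), since $\Cs_T$ has pathwidth $<k$ by Lemma~\ref{lem:pathwidth}(1). So each type occurs equally often in $A^n$ and $B^n$, and Duplicator obtains $h_p$ by matching the tuples type by type.
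\end{proof}

\begin{rem}
Every fragment between those in (4) and (3) defines the same equivalence. This includes the disjunctions of primitive sentences used in \cite{MS24}, with or without equality atoms. The proof also respects lengths. For each $n$, the theorem remains true if the words in (1) and (2) and the counted tuples in (3) and (4) have length at most $n$, and $|C|\leq n$ in (5).
\end{rem}

\subsection{Coalgebras and morphism power theorem}
The proof of the main theorem is complete. We add that the same lemmas give two further results of \cite{MS24}, beginning with Corollary 4.8 there.

A \emph{coalgebra} on $\Cs$ is a homomorphism $\alpha\colon\Cs\to\Rk\Cs$ satisfying the counit and comultiplication laws. Written out, these say that if $\alpha(c)=(p,a,i)$, then $a_i=c$ and $\alpha(a_j)=(p,a,j)$ for all $j$.

\begin{prop}\label{prop:coalgebra}
A finite structure $\Cs$ admits a coalgebra iff it has pathwidth $<k$.
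\end{prop}
\begin{proof}
If $\Cs$ has pathwidth $<k$, write it as $\Cs_T$ with universe $[n]$ by Lemma~\ref{lem:pathwidth}(2). Then $\alpha(i)=(p,(1,\dots,n),i)$ is a coalgebra.

Conversely, let $\alpha$ be a coalgebra. By the two laws, the plays $(p,a)$ occurring in its image enumerate, without repetition, the blocks of a partition of $C$. Since $\alpha$ is a homomorphism, each related tuple lies in a set $\{a_j\mid j\in W_i\}$ for one of these plays. These sets, listed play by play in order of $i$, form a path decomposition with bags of size at most $k$.
\end{proof}

\begin{thm}\label{thm:morphism}
For arbitrary $\sigma$-structures $\As$ and $\Bs$, the following are equivalent:
\begin{enumerate}
\item Duplicator wins the one-sided all-in-one $k$-pebble game from $\As$ to $\Bs$.
\item $\Rk J\As\to J\Bs$.
\item $\Rk\As\to\Bs$.
\item $\Cs\to\As$ implies $\Cs\to\Bs$, for every finite $\Cs$ of pathwidth $<k$.
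\item Every sentence of $\pLogic$ that holds in $\As$ holds in $\Bs$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)\Rightarrow(3)$ Apply Lemma~\ref{lem:kleisli}(1) to a winning strategy, and then forget $I$.

$(3)\Rightarrow(4)$ By Proposition~\ref{prop:coalgebra} and functoriality, $\Cs\to\Rk\Cs\to\Rk\As\to\Bs$.

$(4)\Rightarrow(1)$ Given a play $(p,a)$, let $T=\tp_p(a)$. Then $\Cs_T\to\As$ by \eqref{eq:canonical}, so $\Cs_T\to\Bs$ by Lemma~\ref{lem:pathwidth}(1). By \eqref{eq:canonical} again, some $b$ has $\tp_p(b)\supseteq T$.

$(5)\Rightarrow(4)$ Write $\Cs\cong\Cs_T$ by Lemma~\ref{lem:pathwidth}(2). Each pointer of $\psi_T$ occurs only in its guard. Erasing the guards therefore gives a sentence of $\pLogic$ equivalent to $\exists z_1\cdots\exists z_n\,\psi_T$. It holds exactly in the structures to which $\Cs$ maps.

$(1)\Rightarrow(5)$ Here we also allow the empty play. A play assigns to $x_q$ the last element on which pebble $q$ was placed. We prove the following by induction on $\varphi\in\pLogic$. If a play of length $i$ assigns all free variables of $\varphi$ and satisfies $\varphi$ in $\As$, then it has an extension such that the first $i$ moves of every winning reply satisfy $\varphi$ in $\Bs$. Winning replies exist, so for a sentence and the empty play this is the required preservation.

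For quantifier-free $\varphi$ any extension works, because $\gamma_i$ is a partial homomorphism. For a disjunction, use a true disjunct. For $\exists x_q\chi$, place pebble $q$ on a witness and apply the hypothesis to $\chi$. For a restricted conjunction, use the extension given by the conjunct with both quantifiers and free variables, or the play itself if there is none. Each other conjunct is either quantifier-free, and so is preserved for any extension, or is a sentence, and so holds in $\Bs$ by the hypothesis.
\end{proof}

Dalmau's theorem \cite{Dal05}, as quoted in \cite[Theorem 5.2]{MS24}, says that (5) holds iff Duplicator wins the $k$-pebble relation game from $\As$ to $\Bs$. Together with Theorem~\ref{thm:morphism}, it gives \cite[Theorem 5.5 and Corollary 5.6]{MS24}.

\section{Conclusion}\label{sec:conclusion}

In the all-in-one game, Duplicator's bijections need not respect prefixes, and those for different words are unrelated. Her task is therefore only to match two finite multisets of types. Homomorphism counts from pathwidth $<k$ are the sums of these multiplicities over supersets, and so carry the same information.

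Two questions seem worth pursuing:
\begin{itemize}
\item The argument treats one word at a time, so it applies to games in which Spoiler may use only some words. Which natural classes of test structures arise as the corresponding families $\Cs_T$? The classes studied in \cite{Sch25} are natural candidates.
\item Alignment suffices to make disjunctions under the counting quantifier harmless, and Example~\ref{exa:disjunction} shows that some condition is needed. Is there a natural syntactic condition that is substantially more permissive?
\end{itemize}

\end{document}
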